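\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\aP}{\overline{\mathbb P}}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\rect}{[\![0,v_N]\!]}
\DeclareMathOperator{\Ga}{Ga}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp coalescence bounds for semi-infinite polymers]{A short proof of sharp coalescence bounds\\ for semi-infinite inverse-gamma polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

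\begin{abstract}
Rassoul-Agha, Sepp\"al\"ainen and Shen proved that two semi-infinite inverse-gamma polymers with a common direction, started $k$ apart, merge after about $k^{3/2}$ steps. They bounded the probabilities of slow and of fast coalescence from both sides. We give a short proof of these four bounds and remove the logarithmic factor from the upper bound on slow coalescence. The new step is a recursion for the density of surviving paths, which comes from the Harris inequality. The only facts quoted about the model are the existence and the Burke property of the Busemann function of a single direction. Matching bounds on the total variation distance of the two polymer measures follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the directed polymer model on the square lattice, the vertices carry independent positive weights, and an up-right path between two given vertices is sampled with probability proportional to the product of the weights it visits. The model goes back to Huse and Henley \cite{HH}. It is believed to lie in the Kardar--Parisi--Zhang class, where a path of length $n$ wanders by $n^{2/3}$. Sending the terminal vertex to infinity in a fixed direction produces semi-infinite polymer measures \cite{GRSY,JR}. Two of these with the same direction can be coupled so that their paths merge \cite{JR}. The wandering exponent suggests that this takes about $k^{3/2}$ steps if the paths start $k$ apart.

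At zero temperature the paths become geodesics, and the prediction has been confirmed for exponential last-passage percolation. Pimentel \cite{Pim} found a duality between coalescence times and exit points of the stationary model. Basu, Sarkar and Sly \cite{BSS} determined the order of the tail of the coalescence time, using a bound on the number of disjoint geodesics \cite{BHS} that rests on integrable probability. Sepp\"al\"ainen and Shen \cite{SS} used only stationary couplings, at the price of a logarithmic factor. For models in continuous space, exact identities between meeting probabilities and covariances were found recently \cite{RSZZ,GQX,Zha}. They come from Gaussian integration by parts and are not used here.

On the lattice at positive temperature, the prediction was proved by Rassoul-Agha, Sepp\"al\"ainen and Shen \cite{RSS} for the inverse-gamma polymer of \cite{Sep}. Consider a rectangle of size $N$. They showed that paths started $\delta N^{2/3}$ apart fail to merge in it with probability between $c\delta$ and $C|\log\delta|^{10}\delta$, and that paths started $rN^{2/3}$ apart do merge in it with probability between $e^{-Cr^3}$ and $e^{-cr^3}$. Their proof draws on the joint law of two stationary polymers with different parameters \cite{BuS}, persistence estimates for random walks, moderate deviations of the point-to-point free energy, and variance bounds.

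The present paper proves the same four bounds with none of these inputs, and it replaces $|\log\delta|^{10}\delta$ by the optimal $\delta$. The main difference is that the probability of slow coalescence is never estimated directly. Let $p(n)$ be the probability that two neighboring paths are still apart after $n$ steps. We show that, for a constant $\kappa>0$ and all large $m$,
\begin{equation}\label{intro-rec}
p(n+m)\le(1-\kappa/2)\,p(n)+m^{-2/3}.
\end{equation}
Then $p(n)\le Cn^{-2/3}$ by induction, and a union bound handles other starting distances. The reason for \eqref{intro-rec} is that gaps wider than $m^{2/3}$ between surviving paths have density at most $m^{-2/3}$, while a narrower gap has a fixed chance to close within $m$ steps. The obstacle is that survival up to step $n$ biases the environment that the paths see afterwards. The Harris inequality shows that the bias outside the gap only helps the gap to close. A martingale argument shows that few gaps can have an unfavorable environment inside.

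Several ideas are borrowed. Bramson and Griffeath \cite{BG} bounded the density of coalescing random walks by showing that it drops by a fixed factor on each time scale, and \eqref{intro-rec} follows that pattern. Averaging over translations is used as in \cite{BSS}. A correlation inequality, applied to the bulk weights, also enters Alexander's bound on the density of first-passage geodesics \cite{Ale}. The duality is that of \cite{Pim,RSS}. Theorem \ref{exit} is known, and we prove it by the method of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, which Landon and Sosoe \cite{LS} carried over to polymers. Theorem \ref{shield} is also known in a different geometry \cite{RSS}, and our proof is a simplified form of the change of measure in \cite{BaS,SS,RSS}. To our knowledge the recursion \eqref{intro-rec}, its proof, and the resulting sharp bound for this model are new.

\subsection*{Organization of the paper}
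Section \ref{sec:main} states the results. Section \ref{sec:stat} describes the stationary polymer and quotes the one theorem that we need about the model. Section \ref{sec:exit} proves two exit point estimates. Coalescence is treated in Section \ref{sec:coal} and total variation in Section \ref{sec:tv}. Three elementary lemmas are proved in the appendix.

\subsection*{Notation and conventions}
The vertex $(i,t-i)\in\Z^2$ has \emph{level} $t$ and \emph{position} $i$. A step $e_1=(1,0)$ or $e_2=(0,1)$ raises the level by one and the position by one or zero, respectively. Intervals of positions consist of integers. We write $[\![0,v]\!]$ for the lattice rectangle with corners $0$ and $v$. The law $\Ga(\alpha)$ has density $s^{\alpha-1}e^{-s}/\Gamma(\alpha)$ on $(0,\infty)$, and $\Ga^{-1}(\alpha)$ is the law of the reciprocal. We put $\Psi_0=(\log\Gamma)'$ and $\Psi_1=\Psi_0'$, and recall that $\Psi_1>0>\Psi_1'$. The parameters $\mu>0$ and $\varepsilon\in(0,\mu/2)$ are fixed. All constants are positive and depend only on $\mu$ and $\varepsilon$. The values of $c$ and $C$ may change from line to line.

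\section{Main results}\label{sec:main}

\subsection{Inverse-gamma polymer}
Let $\{Y_x\}_{x\in\Z^2}$ be i.i.d.\ $\Ga^{-1}(\mu)$ variables under $\PP$. The weight of an up-right path is the product of the $Y_x$ over all its vertices, and $Z_{x,y}$ is the total weight of the paths from $x$ to $y$. Dividing the weights by $Z_{x,y}$ gives the quenched polymer measure from $x$ to $y$. For $\rho\in(0,\mu)$ set
\[
\xi(\rho)=\frac{\Psi_1(\rho)}{\Psi_1(\rho)+\Psi_1(\mu-\rho)},\qquad
v_N=\bigl(\lfloor N\xi(\rho)\rfloor,\lfloor N(1-\xi(\rho))\rfloor\bigr).
\]
The function $\xi$ is smooth and $\xi'<0$. Almost surely, the polymer measure from $x$ to $v_N$ converges weakly as $N\to\infty$ (see Section \ref{sec:stat}). The limit $\Pi^\rho_x$ is the \emph{semi-infinite polymer measure}. It is the law of a Markov chain whose transition probabilities do not depend on the starting point.

\subsection{Coalescence bounds}
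Let $\cH^\rho_k$ be the coupling of $\Pi^\rho_{ke_1}$ and $\Pi^\rho_{ke_2}$ in which the two chains are independent up to their first meeting and identical from then on. For $A\subset\Z^2$, let $\Gamma^A$ be the event that the first meeting takes place at a vertex of $A$. The first theorem concerns slow coalescence of nearby paths.

\begin{theorem}\label{slow}
There are constants $c,C,N_0$ such that, for $\rho\in[\varepsilon,\mu-\varepsilon]$, $N\ge N_0$, $N^{-2/3}\le\delta\le1$ and $k=\lfloor\delta N^{2/3}\rfloor$,
\[
c\,\delta\le\E\Bigl[\cH^\rho_k\bigl(\Gamma^{\Z^2\setminus\rect}\bigr)\Bigr]\le C\,\delta .
\]
\end{theorem}

The second theorem concerns fast coalescence of distant paths.

\begin{theorem}\label{fast}
There are constants $c,C,c_0,r_0,N_0$ such that, for $\rho\in[\varepsilon,\mu-\varepsilon]$, $N\ge N_0$, $r_0\le r\le c_0N^{1/3}$ and $k=\lfloor rN^{2/3}\rfloor$, the quenched probability $H=\cH^\rho_k(\Gamma^{\rect})$ satisfies
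\[
e^{-Cr^3}\le\E[H]\le e^{-cr^3}.
\]
Moreover,
\[
\PP\bigl(H\ge1-e^{-cr^2N^{1/3}}\bigr)\ge e^{-Cr^3}
\quad\text{and}\quad
\PP\bigl(H\ge e^{-cr^2N^{1/3}}\bigr)\le e^{-cr^3}.
\]
The two upper bounds hold for every $r\ge r_0$.
\end{theorem}

\subsection{Total variation distance}
For a path started in $\rect$, let $\chi_N$ be its first vertex on the north or east side of this rectangle. Put
\[
\Delta_{k,N}=\sup_{A\subset\Z^2}\bigl|\Pi^\rho_{ke_1}(\chi_N\in A)-\Pi^\rho_{ke_2}(\chi_N\in A)\bigr|.
\]

\begin{theorem}\label{tv}
The constants above can be chosen so that $c\delta\le\E[\Delta_{k,N}]\le C\delta$ in the setting of Theorem \ref{slow}, and $e^{-Cr^3}\le1-\E[\Delta_{k,N}]\le e^{-cr^3}$ in the setting of Theorem \ref{fast}.
\end{theorem}

\begin{remark}
Theorem \ref{slow} is \cite[Theorem 2.1]{RSS} without the factor $|\log\delta|^{10}$. Theorem \ref{fast} is \cite[Theorems 2.3 and 2.7]{RSS}. Theorem \ref{tv} corresponds to \cite[Theorems 2.8 and 2.9]{RSS}. It removes the same factor and adds the two opposite bounds. We do not revisit the corollaries of \cite{RSS} for other starting points or its result on transversal fluctuations.
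\end{remark}

\section{Stationary inverse-gamma polymer}\label{sec:stat}

We place the boundary of the stationary model on an antidiagonal. Given real \emph{boundary increments} $u(i)$, $i\in\Z$, and positive \emph{bulk weights} $V_t(j)$, $t\ge1$, $j\in\Z$, define partition functions by
\begin{equation}\label{rec}
S_0(0)=1,\qquad S_0(j+1)=e^{u(j)}S_0(j),\qquad S_t(j)=V_t(j)\bigl(S_{t-1}(j-1)+S_{t-1}(j)\bigr).
\end{equation}
Let $K_n(j,w)$ be the sum of $\prod_{t=1}^nV_t(j_t)$ over the sequences $j=j_0,j_1,\dots,j_n=w$ with steps in $\{0,1\}$. Then $S_n(w)=\sum_jS_0(j)K_n(j,w)$. The \emph{exit law} of the polymer that ends at $w$ after $n$ steps is the probability measure
\begin{equation}\label{Qdef}
Q_{n,w}(A)=\frac{1}{S_n(w)}\sum_{j\in A}S_0(j)K_n(j,w),\qquad A\subset\Z .
\end{equation}
Its support is $[w-n,w]$.

For $\theta\in(0,\mu)$, let $\nu_\theta$ be the law of $\log(G/G')$, where $G\sim\Ga(\theta)$ and $G'\sim\Ga(\mu-\theta)$ are independent:
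\begin{equation}\label{nu}
\nu_\theta(ds)=\frac{\Gamma(\mu)}{\Gamma(\theta)\Gamma(\mu-\theta)}\,\frac{e^{\theta s}}{(1+e^s)^\mu}\,ds .
\end{equation}
Its mean is $\Psi_0(\theta)-\Psi_0(\mu-\theta)$. In the \emph{stationary polymer with parameter $\theta$}, all the inputs are independent, with $u(i)\sim\nu_\theta$ and $V_t(j)\sim\Ga^{-1}(\mu)$. The laws $\nu_\theta$ increase stochastically with $\theta$. Using quantile functions, we couple all parameters so that they share the bulk weights and each increment $u^\theta(i)$ is nondecreasing in $\theta$. A superscript indicates the parameter when needed.

The next theorem is all that we quote about the model. The sources state it in a quadrant, and it extends to $\Z^2$ by translation invariance. A down-right path has steps in $\{e_1,-e_2\}$. A vertex $x$ is \emph{strictly northeast} of such a path if $x-y$ has two positive coordinates for some $y$ on the path. \emph{Strictly southwest} is defined likewise.

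\begin{theorem}[{\cite[Theorem 4.1]{GRSY} and \cite[Theorem 3.3]{Sep}}]\label{burke}
Fix $\rho\in(0,\mu)$. Almost surely, the limit $\phi(x)=\lim_NZ_{x,v_N}/Z_{0,v_N}$ exists in $(0,\infty)$ for every $x\in\Z^2$. Attach $\eta_x=\phi(x)/\phi(x-e_1)$ to the edge $\{x-e_1,x\}$ and $\zeta_x=\phi(x)/\phi(x-e_2)$ to the edge $\{x-e_2,x\}$, and set $\check Y_x=1/(\eta_x+\zeta_x)$. Then
\[
\eta_x\sim\Ga(\mu-\rho),\qquad\zeta_x\sim\Ga(\rho),\qquad\check Y_x\sim\Ga^{-1}(\mu).
\]
For any down-right path, the variables on its edges, the $\check Y_x$ strictly northeast of it, and the $Y_x$ strictly southwest of it are mutually independent.
\end{theorem}

Letting $N\to\infty$ in $Z_{x,v_N}=Y_x(Z_{x+e_1,v_N}+Z_{x+e_2,v_N})$ gives
\begin{equation}\label{harm}
\phi(x)=Y_x\bigl(\phi(x+e_1)+\phi(x+e_2)\bigr).
\end{equation}
The polymer that ends at $v_N$ steps from $x$ to $x+e_i$ with probability $Y_xZ_{x+e_i,v_N}/Z_{x,v_N}$. Hence the semi-infinite polymer does so with probability $Y_x\phi(x+e_i)/\phi(x)$. The joint law of the weights and the ratios of $\phi$ is translation invariant.

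To find a stationary polymer inside $\phi$, set
\begin{equation}\label{embed}
S_t(j)=\frac{\phi(e_2)}{\phi(j,t+1-j)},\qquad u_t(i)=\log\frac{S_t(i+1)}{S_t(i)},\qquad V_t(j)=\check Y_{(j,t+1-j)} .
\end{equation}

\begin{lemma}\label{indep}
\textup{(a)} For each $n$, the variables $Y_x$ on levels at most $n$, the $u_n(i)$ for $i\in\Z$, and the $V_t(j)$ for $t>n$, $j\in\Z$, are mutually independent. The array $S_{n+t}(j)/S_n(0)$, $t\ge0$, is a stationary polymer with parameter $\rho$, boundary increments $u_n$ and bulk weights $(V_{n+t})_{t\ge1}$.

\textup{(b)} In the stationary polymer with parameter $\theta$, the ratio $S_n(w)/S_0(w)$ is a product of $n$ independent $\Ga^{-1}(\theta)$ variables.
\end{lemma}

\begin{proof}
Apply Theorem \ref{burke} to the staircase that alternates between levels $n$ and $n+1$. Its edge variables, the $Y_x$ on levels at most $n-1$, and the $V_t(j)$ with $t>n$ are independent. The two staircase edges at $x=(i,n-i)$ carry $\zeta_{x+e_2}$ and $\eta_{x+e_1}$. Their sum is $1/Y_x$ by \eqref{harm}, and their ratio is $e^{u_n(i)}$. The sum and the ratio of two independent gamma variables are independent. This proves the independence in (a), and also $u_n(i)\sim\nu_\rho$. The recursion \eqref{rec} is the definition of $\check Y$, rewritten. For (b), take $\rho=\theta$ and note that the ratios $S_{t-1}(w)/S_t(w)$ are the variables $\zeta$ along a vertical line.
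\end{proof}

\section{Exit point estimates}\label{sec:exit}

The first estimate says that the exit point lies within $O(n^{2/3})$ of $w-n\xi(\theta)$.

\begin{theorem}\label{exit}
There is a constant $c_1$ such that, for $\theta\in[\varepsilon/2,\mu-\varepsilon/2]$, $n\ge1$, $w\in\Z$ and $x>0$, the random variable $q=Q^\theta_{n,w}\{j:|j-w+n\xi(\theta)|\ge x\}$ satisfies
\[
\E[q]\le2e^{-c_1x^3/n^2}\quad\text{and}\quad\PP\bigl(q\ge e^{-c_1x^2/n}\bigr)\le2e^{-c_1x^3/n^2}.
\]
\end{theorem}

The second estimate bounds the cost of making all the exit laws avoid one interval. For $a<b$ define
\begin{equation}\label{Ddef}
D_n(a,b)=\max_{w\in\Z}Q_{n,w}\bigl((a,b]\bigr).
\end{equation}

\begin{theorem}\label{shield}
There are constants $c_2\le1$ and $C_2$ such that, for the stationary polymer with parameter $\rho\in[\varepsilon,\mu-\varepsilon]$ and positive integers $n,k$ with $n^{2/3}\le k\le c_2n$,
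\[
\PP\bigl(D_n(0,k)\le\tfrac14e^{-k^2/n}\bigr)\ge e^{-C_2k^3/n^2}.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{exit}}
We begin with the identity of Rains \cite{Rai} and \cite{EJS}. Let $0\le w\le n$. Denote by $S^{\alpha,\beta}$ and $Q^{\alpha,\beta}$ the values of $S_n(w)$ and $Q_{n,w}$ when the boundary increments are $u^\alpha(i)$ for $i<0$ and $u^\beta(i)$ for $i\ge0$. Then
\begin{equation}\label{rains}
\E\bigl[(S^{\alpha,\beta})^{\alpha-\beta}\bigr]=e^{R(\alpha)-R(\beta)},\quad\text{where } R(\theta)=w\log\Gamma(\mu-\theta)-(n-w)\log\Gamma(\theta).
\end{equation}
Indeed, $S_n(w)$ involves only increments with $i<w$. Write it as $S_0(w)\cdot S_n(w)/S_0(w)$. By \eqref{nu}, the factor $S_0(w)^{\alpha-\beta}$ tilts the law of $u(0),\dots,u(w-1)$ from $\nu_\beta$ to $\nu_\alpha$. After this tilt, Lemma \ref{indep}(b) applies with parameter $\alpha$. So the expectation equals
\[
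\Bigl(\frac{\Gamma(\alpha)\Gamma(\mu-\alpha)}{\Gamma(\beta)\Gamma(\mu-\beta)}\Bigr)^{w}\Bigl(\frac{\Gamma(\beta)}{\Gamma(\alpha)}\Bigr)^{n},
\]
which is \eqref{rains}. Note also that
\begin{equation}\label{R2}
R''(\theta)=\bigl(\Psi_1(\theta)+\Psi_1(\mu-\theta)\bigr)\bigl(w-n\xi(\theta)\bigr),\qquad|R'''|\le Cn\ \text{ on }[\varepsilon/4,\mu-\varepsilon/4].
\end{equation}

We may assume $x\le n$, since otherwise $q=0$. Put $\lambda=c_3x/n$, where $c_3\le\min(1,\varepsilon/8)$ is a small constant. Split $q=q_++q_-$ into its right and left tails. Translate the positions so that $q_+=Q^\theta_{n,w}([0,\infty))$, where now $w-n\xi(\theta)\le-x$. If $w<0$ then $q_+=0$, so assume $0\le w\le n$. The terms of $S^{\alpha,\beta}$ with $j\ge0$ do not depend on $\alpha$ and are nondecreasing in $\beta$. Those with $j\le0$ do not depend on $\beta$ and are nonincreasing in $\alpha$. Hence
\[
q_+\le Q^{\theta,\theta+\lambda}\bigl([0,\infty)\bigr)\le\frac{S^{\theta+2\lambda,\theta+\lambda}}{S^{\theta,\theta+\lambda}} .
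\]
By the Cauchy--Schwarz inequality and \eqref{rains}, for some $\theta'\in[\theta,\theta+2\lambda]$,
\[
\E\bigl[q_+^{\lambda/2}\bigr]^2\le e^{R(\theta+2\lambda)-2R(\theta+\lambda)+R(\theta)}=e^{\lambda^2R''(\theta')}.
\]
By \eqref{R2}, $R''(\theta')\le-2\Psi_1(\mu)x+2Cc_3x\le-\Psi_1(\mu)x$ if $c_3$ is small enough.

For $q_-$, translate so that $q_-=Q^\theta_{n,w}((-\infty,0])$ and $w-n\xi(\theta)\ge x$. We may assume $w\le n$. Now $q_-\le S^{\theta-\lambda,\theta-2\lambda}/S^{\theta-\lambda,\theta}$, and the same steps give $\E[q_-^{\lambda/2}]^2\le e^{-\lambda^2R''(\theta'')}$ with $R''(\theta'')\ge\Psi_1(\mu)x$. Since $\lambda\le1$, we conclude that
\[
\E[q]\le\E\bigl[q^{\lambda/2}\bigr]\le\E\bigl[q_+^{\lambda/2}\bigr]+\E\bigl[q_-^{\lambda/2}\bigr]\le2e^{-2c_1x^3/n^2},\qquad c_1=\tfrac14c_3^2\Psi_1(\mu).
\]
Markov's inequality for $q^{\lambda/2}$ gives the second bound, because $\lambda/2\le x/n$.\qed

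\subsection{Proof of Theorem \ref{shield}}
Let $I=(0,k]$ and $w=\lfloor n\xi(\rho)\rfloor$. We first show that $Q_{n,w}$ is likely to put mass at least $e^{-Ck^2/n}Q_{n,w}(I)$ well to each side of $I$. We then raise the boundary on both sides.

Fix an integer $M\ge2$ with $4e^{-c_1M^3}\le1/8$. Put $\ell=Mk$, $A^+=[\ell,3\ell]$ and $A^-=[-3\ell,-\ell]$. If $c_2$ is small enough, then since $\xi'<0$ there are $\theta^-<\rho<\theta^+$ in $[\varepsilon/2,\mu-\varepsilon/2]$ with
\[
w-n\xi(\theta^\pm)=\pm2\ell\quad\text{and}\quad\theta^+-\theta^-\le C\ell/n .
\]
Theorem \ref{exit} with $x=\ell$ and Markov's inequality show that each of the two events $Q^{\theta^\pm}_{n,w}(A^\pm)\ge1/2$ has probability at least $7/8$. The nonnegative variable
\[
\Sigma=\sum_{-3\ell\le i<3\ell}\bigl(u^{\theta^+}(i)-u^{\theta^-}(i)\bigr)
\]
has mean at most $C\ell(\theta^+-\theta^-)\le C_3k^2/n$. So with probability at least $1/2$, both events occur and $\Sigma\le4C_3k^2/n$. We work on this intersection. The oscillation of $\log(S_0^\rho/S_0^{\theta^\pm})$ on $[-3\ell,3\ell]$ is at most $\Sigma$. Therefore
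\[
\frac{Q^\rho_{n,w}(I)}{Q^\rho_{n,w}(A^\pm)}\le e^{\Sigma}\,\frac{Q^{\theta^\pm}_{n,w}(I)}{Q^{\theta^\pm}_{n,w}(A^\pm)}\le2e^{4C_3k^2/n}.
\]

Let $h=(4C_3+4)k^2/n$. Subtract $h/k$ from $u^\rho(i)$ for $-k\le i<0$, and add $h/k$ for $k\le i<2k$. This leaves $S_0$ unchanged on $I$ and multiplies it by $e^h$ on $A^+\cup A^-$. Since $k^2\ge n$, the modified exit laws $\widetilde Q$ satisfy
\[
\widetilde Q_{n,w}(I)\big/\widetilde Q_{n,w}(A^\pm)\le2e^{-4k^2/n}\le\tfrac14e^{-k^2/n}.
\]
By Lemma \ref{cross}, the ratio with $A^+$ bounds $\widetilde Q_{n,w'}(I)$ for every $w'\ge w$, and the ratio with $A^-$ bounds it for every $w'\le w$. So for the modified boundary, $D_n(0,k)\le\frac14e^{-k^2/n}$ with probability at least $1/2$. By Lemma \ref{shift}, the same holds for the original boundary with probability at least $\frac14e^{-\mu h^2/(2k)}$. This is at least $e^{-C_2k^3/n^2}$, because $k^3\ge n^2$.\qed

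\section{Coalescence of semi-infinite polymers}\label{sec:coal}

Fix $\rho\in[\varepsilon,\mu-\varepsilon]$. In this section $S$, $u_t$ and $V$ are given by \eqref{embed}, and $Q$ and $D$ are computed from $u_0$ and $(V_t)_{t\ge1}$.

\subsection{Coupling and duality}
By \eqref{harm} and \eqref{embed}, the semi-infinite polymer at level $t$ and position $i$ takes an $e_1$ step with probability
\[
\pi_t(i)=\frac{S_t(i)}{S_t(i)+S_t(i+1)} .
\]
Given the environment, choose one outgoing step at every vertex, independently and with these probabilities. Let $\bP$ be the quenched law of these choices and $\aP=\E\bP$ the averaged law. Let $X^a_n$ be the position at level $n$ of the path that starts at level $0$ and position $a$ and follows the chosen steps. These paths are ordered. Any two of them are independent until they meet and agree afterwards. Define $T(a,b)=\inf\{n:X^a_n=X^b_n\}$.

\begin{lemma}\label{dual}
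For $a<b$ and $w\in\Z$,
\begin{equation}\label{cdf}
\bP(X^b_n\ge w)-\bP(X^a_n\ge w)=Q_{n,w}\bigl((a,b]\bigr).
\end{equation}
Consequently,
\begin{equation}\label{sandwich}
D_n(a,b)\le\bP\bigl(T(a,b)>n\bigr)\le2D_n(a,b).
\end{equation}
\end{lemma}

\begin{proof}
As functions of $(n,w)$, both $\bP(X^a_n\ge w)$ and $Q_{n,w}((-\infty,a])$ solve
\[
g_0(w)=\one\{w\le a\},\qquad g_{n+1}(w)=\pi_n(w-1)\,g_n(w-1)+\bigl(1-\pi_n(w-1)\bigr)\,g_n(w).
\]
In both cases this follows by splitting according to the last step. So the two functions agree, which gives \eqref{cdf}. The left side of \eqref{cdf} equals $\bP(X^a_n<w\le X^b_n)$, and this gives the lower bound in \eqref{sandwich}.

For the upper bound we use the reflection argument of \cite{KM}. In the fixed environment, run three independent chains from $a$, $b$ and $b$, with positions $U$, $U'$ and $U''$ at level $n$. Write $\mathbf E$ for their expectation. If the first two have not met, then $U<U'$. Once they have met, they are exchangeable. Therefore
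\[
\bP\bigl(T(a,b)>n\bigr)=\mathbf E\sgn(U'-U)=\mathbf E\bigl[\sgn(U'-U)-\sgn(U'-U'')\bigr].
\]
Condition on $U'=w$ and use $\sgn(w-y)=1-\one\{y\ge w\}-\one\{y\ge w+1\}$. By \eqref{cdf}, the conditional expectation is $Q_{n,w}((a,b])+Q_{n,w+1}((a,b])\le2D_n(a,b)$.
\end{proof}

\subsection{The density of surviving paths}
Let $p(n)=\aP(T(0,1)>n)$. The next proposition is the main step of the paper. Its proof uses the Harris inequality \cite{Har,EPW}: two bounded, coordinatewise nondecreasing functions of finitely many independent real random variables have nonnegative covariance.

\begin{proposition}\label{density}
There are constants $\kappa\in(0,1)$, $m_0$ and $C$ such that, for $n\ge1$ and $m\ge m_0$,
\begin{equation}\label{recursion}
p(n+m)\le(1-\kappa/2)\,p(n)+m^{-2/3},
\end{equation}
and $p(n)\le Cn^{-2/3}$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Put $k=\lceil m^{2/3}\rceil$, and choose $m_0$ so that $k\le c_2m$ for $m\ge m_0$. Let $K'$, $Q'$ and $D'$ refer to the stationary polymer with boundary $u_n$ and bulk $(V_{n+t})_{t\ge1}$. For $a<b$ define
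\[
A(a,b)=\{D'_m(a,b)\le1/4\},\qquad s(a,b)=\PP\bigl(A(a,b)\bigm|u_n(a),\dots,u_n(b)\bigr).
\]
By \eqref{sandwich} applied from level $n$, on $A(a,b)$ the paths at positions $a$ and $b$ of level $n$ meet within $m$ steps with quenched probability at least $1/2$. Theorem \ref{shield} gives $\PP(A(0,k))\ge\gamma:=e^{-8C_2}$. Set $\kappa=\gamma^2/8$, and call $[a,b]$ \emph{bad} if $a<b$ and $s(a,b)<\kappa$. Whether an interval is bad is determined by the increments $u_n(i)$ in it, by a rule that commutes with translations.

\smallskip
\emph{Step 1: survival does not hinder later coalescence.} For $a<b$ let $F(a,b)=\bP(X^0_n=a,\,X^1_n=b)$. We claim that
\begin{equation}\label{harris}
\E\bigl[F(a,b)\one_{A(a,b)}\bigr]\ge\E\bigl[F(a,b)\,s(a,b)\bigr].
\end{equation}
Let $f(j)=\phi(j,n+1-j)/\phi(a,n+1-a)$, so that $f(a)=1$ and $f(j+1)=e^{-u_n(j)}f(j)$. By \eqref{harm}, a path $x_0,\dots,x_n$ from level $0$ to level $n$ has quenched probability
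\[
\frac{\phi(x_n+e_1)+\phi(x_n+e_2)}{\phi(x_0)}\prod_{t=0}^nY_{x_t}.
\]
Summing over all paths from $x_0$ expresses $\phi(x_0)$ as a linear combination of the values of $\phi$ on level $n+1$. Since $F(a,b)$ is a sum over pairs of disjoint paths, it has the form
\[
F(a,b)=\frac{y\,\bigl(f(a)+f(a+1)\bigr)\bigl(f(b)+f(b+1)\bigr)}{\bigl(\sum_jy_jf(j)\bigr)\bigl(\sum_jy'_jf(j)\bigr)} .
\]
Here the sums are finite, and the coefficients $y,y_j,y'_j\ge0$ depend only on the weights $Y_x$ on levels at most $n$. On the other hand, by \eqref{Qdef},
\[
Q'_{m,w}\bigl((a,b]\bigr)=\frac{\sum_{a<j\le b}K'_m(j,w)/f(j)}{\sum_jK'_m(j,w)/f(j)},
\]
where $K'_m$ depends only on $(V_t)_{t>n}$.

Condition on the $Y_x$ on levels at most $n$, on $(V_t)_{t>n}$, and on $u_n(a),\dots,u_n(b)$. This fixes $f$ on $[a,b+1]$, and so it fixes both numerators. By Lemma \ref{indep}(a), the remaining variables $-u_n(i)$, $i<a$, and $u_n(i)$, $i>b$, are still independent. Only finitely many of them matter. Increasing any one of them lowers some values of $f$ outside $[a,b+1]$ and changes no others. This can only increase $F(a,b)$ and decrease each $Q'_{m,w}((a,b])$. Thus $F(a,b)$ and $\one_{A(a,b)}$ are both nondecreasing in these variables. By the Harris inequality, the conditional mean of their product is at least the product of their conditional means. The conditional mean of $F(a,b)$ does not involve $V$, and that of $\one_{A(a,b)}$ averages over $V$ to $s(a,b)$. This proves \eqref{harris}.

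Now let $\beta=\aP([X^0_n,X^1_n]\text{ is bad})$. The Markov property at level $n$ and \eqref{harris} give
\begin{equation}\label{drop}
p(n)-p(n+m)\ge\frac12\sum_{a<b}\E\bigl[F(a,b)\one_{A(a,b)}\bigr]\ge\frac12\sum_{a<b}\E\bigl[F(a,b)\,s(a,b)\bigr]\ge\frac\kappa2\bigl(p(n)-\beta\bigr).
\end{equation}

\smallskip
\emph{Step 2: bad intervals are sparse.} If $0\le a<b\le k$, then $A(0,k)\subset A(a,b)$. So Lemma \ref{mart}, applied to $A(0,k)$ and $u_n(0),\dots,u_n(k)$, gives
\begin{equation}\label{nobad}
\PP\bigl([0,k]\text{ contains no bad interval}\bigr)\ge\kappa .
\end{equation}
We deduce that $\beta\le2/(\kappa k)$. Assume that some interval is bad with positive probability, since otherwise $\beta=0$. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the least integer such that $[\sigma_j,\sigma_{j+1})$ contains a bad interval. The $u_n(i)$ are i.i.d., so $(\sigma_j)$ is a renewal process, and $\E\sigma_1\ge\kappa k$ by \eqref{nobad}. Any family of disjoint bad intervals in $[0,L)$ has at most $M_L=\#\{j\ge1:\sigma_j\le L\}$ members.

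The intervals $[X^i_n,X^{i+1}_n]$, $0\le i<L$, lie in $[0,L+n]$ and overlap only at endpoints. By translation invariance, each is bad with probability $\beta$. List the bad ones from left to right and keep the first, the third, and so on. The intervals kept are disjoint, so $L\beta\le2\E M_{L+n+1}$. Let $L\to\infty$. The elementary renewal theorem gives $\beta\le2/\E\sigma_1\le2/(\kappa k)$. Together with \eqref{drop}, this proves \eqref{recursion}.

\smallskip
\emph{Step 3: induction.} Choose $n_0$ so that $m=\lfloor\kappa n/4\rfloor\ge\max(m_0,\kappa n/8)$ for $n\ge n_0$, and let $C=\max(n_0,32/\kappa^2)$. The bound $p(n)\le Cn^{-2/3}$ is trivial for $n\le n_0$. For $n>n_0$, apply \eqref{recursion} and the induction hypothesis at $n-m\ge(1-\kappa/4)n$:
\[
n^{2/3}p(n)\le\frac{1-\kappa/2}{1-\kappa/4}\,C+\frac8\kappa\le\Bigl(1-\frac\kappa4\Bigr)C+\frac8\kappa\le C.\qedhere
\]
\end{proof}

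\subsection{Proofs of Theorems \ref{slow} and \ref{fast}}\label{sec:proofs}
We first replace the rectangle by levels. Let $T$ be the number of steps until the paths from $ke_2$ and $ke_1$ meet. Fix a constant $c_4$ with $2c_4\le\xi(\rho)\le1-2c_4$ for all $\rho\in[\varepsilon,\mu-\varepsilon]$, and put $n=\lfloor c_4N\rfloor$. We take $N_0$ so large that $n\ge\max(c_4N/2,N^{2/3})$. Both coordinates of $v_N$ are at least $2n$, and their sum is at most $N$. The meeting point has nonnegative coordinates and level $k+T$. Hence
\begin{equation}\label{incl}
\Gamma^{\rect}\subset\{T\le N\},\qquad\text{and}\qquad\{T\le n\}\subset\Gamma^{\rect}\ \text{ if }k\le n .
\end{equation}
Translation by $-ke_2$ preserves $\PP$ and moves the starting points to positions $0$ and $k$ of level $0$. We may therefore identify $T$ with $T(0,k)$.

\begin{proof}[Proof of Theorem \ref{fast}]
Choose $w\in\Z$ so that $w-N\xi(\rho)$ is within $1/2$ of $(k+1)/2$. Every integer outside $(0,k]$ is then at distance at least $k/2$ from $w-N\xi(\rho)$. By \eqref{incl} and \eqref{sandwich}, for every $k\ge1$,
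\begin{equation}\label{upper}
\cH^\rho_k\bigl(\Gamma^{\rect}\bigr)\le\bP\bigl(T(0,k)\le N\bigr)\le1-D_N(0,k)\le Q_{N,w}\bigl\{j:|j-w+N\xi(\rho)|\ge k/2\bigr\}.
\end{equation}
Theorem \ref{exit} now gives both upper bounds, once $r_0$ is large enough to absorb the factor $2$.

If $r_0\ge2$ and $c_0\le c_2c_4/2$, then $n^{2/3}\le k\le c_2n\le n$. By \eqref{incl} and \eqref{sandwich},
\begin{equation}\label{lower}
H\ge\bP\bigl(T(0,k)\le n\bigr)\ge1-2D_n(0,k).
\end{equation}
By Theorem \ref{shield}, the right side is at least $1-\frac12e^{-k^2/n}\ge\frac12$ with probability at least $e^{-C_2k^3/n^2}$. Since $k^2/n\ge r^2N^{1/3}/4$ and $k^3/n^2\le Cr^3$, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
For positive integers $J$ and $l$, if the paths from $0$ and $Jl$ are apart, then so are the paths from $il$ and $(i+1)l$ for some $0\le i<J$. By translation invariance,
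\begin{equation}\label{subadd}
\aP\bigl(T(0,Jl)>t\bigr)\le J\,\aP\bigl(T(0,l)>t\bigr).
\end{equation}
With $l=1$ and Proposition \ref{density}, this gives $\aP(T(0,k)>t)\le Ckt^{-2/3}$. In particular the paths meet almost surely, so $\Gamma^{\Z^2\setminus\rect}$ is the complement of $\Gamma^{\rect}$ up to a null set. We have $\delta N^{2/3}/2\le k\le\delta N^{2/3}\le n$. By \eqref{incl},
\begin{equation}\label{slowchain}
\aP\bigl(T(0,k)>N\bigr)\le\E\Bigl[\cH^\rho_k\bigl(\Gamma^{\Z^2\setminus\rect}\bigr)\Bigr]\le\aP\bigl(T(0,k)>n\bigr)\le C\delta .
\end{equation}

By \eqref{upper} and Theorem \ref{exit}, there is a constant $r_1\ge1$ such that $\aP(T(0,k')>N)\ge1/2$ whenever $k'\ge r_1N^{2/3}$. Apply \eqref{subadd} with $l=k$ and $J=\lceil r_1N^{2/3}/k\rceil\le4r_1/\delta$. The left side of \eqref{slowchain} is then at least $1/(2J)\ge\delta/(8r_1)$.
\end{proof}

\section{Total variation distance bounds}\label{sec:tv}

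\begin{proof}[Proof of Theorem \ref{tv}]
Keep the notation and the identification of Section \ref{sec:proofs}. In both settings $k\le n$. We claim that
\begin{equation}\label{tvchain}
D_N(0,k)\le\Delta_{k,N}\le\bP\bigl(T(0,k)>n\bigr).
\end{equation}
The north and east sides of $\rect$ lie between levels $2n$ and $N$. If $T\le n$, the paths have merged by level $2n$, so they have the same $\chi_N$. This gives the second inequality. By the strong Markov property, the position after $N$ steps is obtained from $\chi_N$ by a Markov kernel that does not depend on the starting point. A Markov kernel cannot increase total variation distance, so \eqref{cdf} gives the first inequality.

In the setting of Theorem \ref{slow}, combine \eqref{tvchain} with $D_N(0,k)\ge\frac12\bP(T(0,k)>N)$ and the bounds just proved for the two probabilities in \eqref{slowchain}. In the setting of Theorem \ref{fast}, combine \eqref{tvchain} with \eqref{upper} and Theorem \ref{exit} for one bound, and with \eqref{lower} and Theorem \ref{shield} for the other.
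\end{proof}

\begin{remark}
The first inequality in \eqref{tvchain} does not use $k\le n$. So $\E[\Delta_{k,N}]\ge1-e^{-cr^3}$ for all $r\ge r_0$ such that both starting points lie in $\rect$, that is, whenever $\Delta_{k,N}$ is defined.
\end{remark}

\appendix
\section{Auxiliary lemmas}

\subsection{Path crossing}
The first lemma is the standard planar comparison. It holds for arbitrary inputs in \eqref{rec}.

\begin{lemma}\label{cross}
Let $w\le w'$, and let $A,B\subset\Z$ be such that every point of $A$ is smaller than every point of $B$. Then $Q_{n,w'}(A)\,Q_{n,w}(B)\le Q_{n,w}(A)\,Q_{n,w'}(B)$.
\end{lemma}

\begin{proof}
Let $j<j'$. A path from $j$ to $w'$ must meet a path from $j'$ to $w$. Exchange the two paths after their first meeting. This map is injective and preserves the product of the weights, so $K_n(j,w')K_n(j',w)\le K_n(j,w)K_n(j',w')$. Multiply by $S_0(j)S_0(j')$ and sum over $j\in A$ and $j'\in B$.
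\end{proof}

\subsection{Relative entropy calculation}

\begin{lemma}\label{shift}
Let $(u,V)$ be the inputs of a stationary polymer, and let $d:\Z\to\mathbb R$ be deterministic with finite support. If $\PP((u+d,V)\in E)\ge1/2$ for a measurable set $E$, then
\[
\PP\bigl((u,V)\in E\bigr)\ge\frac14\exp\Bigl(-\frac\mu4\sum_id(i)^2\Bigr).
\]
\end{lemma}

\begin{proof}
Write the density \eqref{nu} as $e^{-g}$. Then $\int g'\,d\nu_\theta=0$ and $g''(s)=\mu e^s/(1+e^s)^2\le\mu/4$. The translate of $\nu_\theta$ by $t$ therefore has relative entropy $\int(g(s+t)-g(s))\,\nu_\theta(ds)\le\mu t^2/8$ with respect to $\nu_\theta$. Let $\tilde p$ and $p$ be the two probabilities in the statement, in order. Relative entropy is additive over independent coordinates and does not increase when we pass to the partition $\{E,E^c\}$. Hence
\[
\frac\mu8\sum_id(i)^2\ge\tilde p\log\frac{\tilde p}{p}+(1-\tilde p)\log\frac{1-\tilde p}{1-p}\ge\frac12\log\frac1p-\log2.\qedhere
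\]
\end{proof}

\subsection{A martingale estimate}

\begin{lemma}\label{mart}
Let $U_0,\dots,U_k$ be independent random variables and let $\PP(A)\ge\gamma>0$. With probability at least $\gamma^2/8$,
\[
\PP(A\mid U_a,\dots,U_b)\ge\gamma^2/8\qquad\text{for all }0\le a\le b\le k .
\]
\end{lemma}

\begin{proof}
A finite $[0,1]$-valued martingale with mean at least $\alpha$ stays at or above $\alpha/2$ with probability at least $\alpha/2$. Indeed, stopping it when it first falls below $\alpha/2$ gives $\alpha\le\alpha/2+\PP(\text{it never does})$. It follows that $g=\min_b\PP(A\mid U_0,\dots,U_b)$ has mean at least $\gamma^2/4$. By independence,
\[
\PP(A\mid U_a,\dots,U_b)=\E\bigl[\PP(A\mid U_0,\dots,U_b)\bigm|U_a,\dots,U_k\bigr]\ge\E[g\mid U_a,\dots,U_k].
\]
The right side is a martingale as $a$ decreases from $k$ to $0$. Apply the first observation to it with $\alpha=\gamma^2/4$.
\end{proof}

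\begin{thebibliography}{99}

\bibitem{Ale} \textsc{Alexander, K.~S.} (2020). Geodesics, bigeodesics, and coalescence in first passage percolation in general dimension. arXiv:2001.08736.

\bibitem{BaS} \textsc{Bal\'azs, M.} and \textsc{Sepp\"al\"ainen, T.} (2010). Order of current variance and diffusivity in the asymmetric simple exclusion process. \textit{Ann. of Math. (2)} \textbf{171} 1237--1265.

\bibitem{BHS} \textsc{Basu, R.}, \textsc{Hoffman, C.} and \textsc{Sly, A.} (2018). Nonexistence of bigeodesics in integrable models of last passage percolation. arXiv:1811.04908.

\bibitem{BSS} \textsc{Basu, R.}, \textsc{Sarkar, S.} and \textsc{Sly, A.} (2019). Coalescence of geodesics in exactly solvable models of last passage percolation. \textit{J. Math. Phys.} \textbf{60} 093301.

\bibitem{BG} \textsc{Bramson, M.} and \textsc{Griffeath, D.} (1980). Asymptotics for interacting particle systems on $\Z^d$. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{53} 183--196.

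\bibitem{BuS} \textsc{Busani, O.} and \textsc{Sepp\"al\"ainen, T.} (2022). Non-existence of bi-infinite polymers. \textit{Electron. J. Probab.} \textbf{27} Paper No. 14.

\bibitem{EJS} \textsc{Emrah, E.}, \textsc{Janjigian, C.} and \textsc{Sepp\"al\"ainen, T.} (2023). Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. \textit{Probab. Math. Phys.} \textbf{4} 609--666.

\bibitem{EPW} \textsc{Esary, J.~D.}, \textsc{Proschan, F.} and \textsc{Walkup, D.~W.} (1967). Association of random variables, with applications. \textit{Ann. Math. Statist.} \textbf{38} 1466--1474.

\bibitem{GRSY} \textsc{Georgiou, N.}, \textsc{Rassoul-Agha, F.}, \textsc{Sepp\"al\"ainen, T.} and \textsc{Yilmaz, A.} (2015). Ratios of partition functions for the log-gamma polymer. \textit{Ann. Probab.} \textbf{43} 2282--2331.

\bibitem{GQX} \textsc{Gu, Y.}, \textsc{Quastel, J.} and \textsc{Xian, T.} (2026). Height function covariance and point-to-line coalescence in the directed landscape. arXiv:2611.33444.

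\bibitem{Har} \textsc{Harris, T.~E.} (1960). A lower bound for the critical probability in a certain percolation process. \textit{Proc. Cambridge Philos. Soc.} \textbf{56} 13--20.

\bibitem{HH} \textsc{Huse, D.~A.} and \textsc{Henley, C.~L.} (1985). Pinning and roughening of domain walls in Ising systems due to random impurities. \textit{Phys. Rev. Lett.} \textbf{54} 2708--2711.

\bibitem{JR} \textsc{Janjigian, C.} and \textsc{Rassoul-Agha, F.} (2020). Busemann functions and Gibbs measures in directed polymer models on $\Z^2$. \textit{Ann. Probab.} \textbf{48} 778--816.

\bibitem{KM} \textsc{Karlin, S.} and \textsc{McGregor, J.} (1959). Coincidence probabilities. \textit{Pacific J. Math.} \textbf{9} 1141--1164.

\bibitem{LS} \textsc{Landon, B.} and \textsc{Sosoe, P.} (2022). Upper tail bounds for stationary KPZ models. arXiv:2208.01507.

\bibitem{Pim} \textsc{Pimentel, L.~P.~R.} (2016). Duality between coalescence times and exit points in last-passage percolation models. \textit{Ann. Probab.} \textbf{44} 3187--3206.

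\bibitem{Rai} \textsc{Rains, E.~M.} (2000). A mean identity for longest increasing subsequence problems. arXiv:math/0004082.

\bibitem{RSS} \textsc{Rassoul-Agha, F.}, \textsc{Sepp\"al\"ainen, T.} and \textsc{Shen, X.} (2023). Coalescence and total-variation distance of semi-infinite inverse-gamma polymers. arXiv:2305.10265.

\bibitem{RSZZ} \textsc{Rassoul-Agha, F.}, \textsc{Shen, X.}, \textsc{Zhang, R.} and \textsc{Zheng, G.} (2026). Coalescence and fluctuations of O'Connell--Yor polymers via the free-energy correlation profile. arXiv:2609.02064.

\bibitem{Sep} \textsc{Sepp\"al\"ainen, T.} (2012). Scaling for a one-dimensional directed polymer with boundary conditions. \textit{Ann. Probab.} \textbf{40} 19--73. Corrected version: arXiv:0911.2446.

\bibitem{SS} \textsc{Sepp\"al\"ainen, T.} and \textsc{Shen, X.} (2020). Coalescence estimates for the corner growth model with exponential weights. \textit{Electron. J. Probab.} \textbf{25} Paper No. 85.

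\bibitem{Zha} \textsc{Zhang, R.} (2026). Coalescence and the two-point covariance in the directed landscape. arXiv:2611.30085.

\end{thebibliography}

\end{document}
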